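\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{propriete}[equation]{Property}

\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\begin{abstract}
Let $G$ be a topological group and let $\kk$ be a commutative ring. It is known that $HH^*(S_*(G),S_*(G))$ is a Batalin-Vilkovisky algebra when $BG$ is an oriented Poincar\'e duality space. We replace Poincar\'e duality by the Gorenstein condition, which allows $BG$ to be infinite dimensional, and prove a Van den Bergh isomorphism with a completed Hochschild homology. If $G$ is orientable, or if $\kk$ is a field, the Hochschild cochains form a framed $E_2$-algebra. For a non-orientable Poincar\'e duality space, we show that they do so if and only if $2\in4\kk$. For the integral group ring of the Klein bottle group, even the cohomology has no Batalin-Vilkovisky structure. Our method also removes smoothness from Ginzburg's theorem on Calabi-Yau algebras of countable dimension.
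\end{abstract}
\title{\bf Batalin-Vilkovisky algebras from Gorenstein groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Throughout, $\kk$ is a commutative ring. Let $G$ be a topological group and let $A:=S_*(G)$ be its algebra of normalized singular chains. The Hochschild cochain complex $\C^*(A,A)$ is an $E_2$-algebra, and its homology $HH^*(A,A)$ is a Gerstenhaber algebra. String topology~\cite{CS} predicts more structure when $BG$ is a closed manifold. This prediction has been confirmed.

\begin{theor}[\cite{Me2,Malm,BR}]\label{known}
Suppose that $BG$ is an oriented Poincar\'e duality space of formal dimension $d$. Then $HH^p(A,A)\cong HH_{d-p}(A,A)$, and Connes' operator makes $HH^*(A,A)$ a Batalin-Vilkovisky algebra. Moreover $\C^*(A,A)$ is a framed $E_2$-algebra.
\end{theor}

Menichi~\cite[Theorem 2]{Me2} proved the statements on homology for $G$ discrete or path-connected, and deduced a Lie bracket on cyclic homology. Malm~\cite{Malm} proved them for every $G$. The framed $E_2$-structure is a case of the cyclic Deligne conjecture, proved by Brav and Rozenblyum~\cite{BR} for Calabi-Yau structures in either the smooth or the proper sense.

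The proper side contains symmetric algebras~\cite{Tr}, hence finite groups, and also connected compact Lie groups~\cite{CM}. Over a field, one may allow a twist by a semisimple Nakayama automorphism, both for smooth algebras~\cite{KK} and for Frobenius algebras~\cite{LZZ,Vo1}. Finitely generated abelian groups are treated in~\cite{AD}, using tensor products of algebras of the two kinds.

In this paper, we assume neither smoothness nor properness. We keep only the following condition (compare~\cite{FHT,Kl,DGI}).

\begin{defin}\label{gorenstein}
The group $G$ is \emph{Gorenstein of formal dimension $d\in\mathbb Z$} if, for every $\kk$-module $V$, the module $\Ext^p_A(\kk,A\otimes V)$ vanishes for $p\neq d$ and is naturally isomorphic to $V$ for $p=d$. Right multiplication on $\Ext^d_A(\kk,A)\cong\kk$ then defines the \emph{orientation character} $w:\pi_0(G)\to\kk^\times$. We call $G$ \emph{orientable} if $w=1$.
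\end{defin}

Over a field, it is enough to test $V=\kk$ when $H_*(G)$ has countable dimension (Lemma~\ref{countable}). Loop groups of Poincar\'e duality spaces and compact Lie groups are Gorenstein. So are crystallographic groups, virtual Poincar\'e duality groups and loop groups of Borel constructions (Example~\ref{examples}).

For such groups, the usual Van den Bergh isomorphism can fail (Example~\ref{pillow}). We therefore complete Hochschild homology. Let $G^+$ be the kernel of $w$, on which $G$ acts by conjugation. Let $\kk_w$ be the right $A$-module defined by $w$. Put
\begin{equation}\label{completion}
\widehat{\C}_*(A):=\operatorname*{holim}_{\kk\to P}\ \kk_w\otimes^L_A\bigl(P\otimes S_*(G^+)\bigr),
\end{equation}
where the limit runs over all maps from $\kk$ to a perfect $A$-module $P$. Denote its homology by $\widehat{HH}_*(A)$. In the situation of Theorem~\ref{known}, $\kk$ is itself perfect and $\widehat{HH}_*(A)=HH_*(A,A)$.

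The values of $w$ define a grading of $A$, which we call the \emph{weight}. The cochains which preserve weights form a direct summand $\C^*_+(A,A)$ of $\C^*(A,A)$, with homology $HH^*_+(A,A)$. Here is our main theorem.

\begin{theor}\label{main}
Let $G$ be any Gorenstein topological group of formal dimension $d$.

a) The complex $\widehat{\C}_*(A)$ carries a circle action and an action of $\C^*_+(A,A)$. There is a class $c\in\widehat{HH}_d(A)$ such that
$$\mathbb D^{-1}:HH^p_+(A,A)\longrightarrow\widehat{HH}_{d-p}(A),\qquad a\mapsto a\cdot c,$$
is an isomorphism.

b) The $E_2$-algebra $\C^*_+(A,A)$ lifts to a framed $E_2$-algebra. Let $B$ be the operator of degree one given by the circle action. For a suitable sign, $\Delta:=\pm\mathbb D\circ B\circ\mathbb D^{-1}$ makes the Gerstenhaber algebra $HH^*_+(A,A)$ a Batalin-Vilkovisky algebra.

c) The completed cyclic homology $H_*(\widehat{\C}_*(A)_{hS^1})$ has a Lie bracket of degree $2-d$.

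d) Suppose that each $1-w(g)$ is zero or invertible, for instance that $G$ is orientable or that $\kk$ is a field. Then $HH^*_+(A,A)=HH^*(A,A)$, and a) and b) hold for the whole Hochschild cochain complex.
\end{theor}

Theorem~\ref{known} is a special case (Remark~\ref{connes}). Over a field, the statement is very simple.

\begin{cor}\label{field}
Let $\kk$ be a field.

i) If $H_*(G)$ has countable dimension and $\Ext^*_A(\kk,A)$ has dimension one, then $HH^*(A,A)$ is a Batalin-Vilkovisky algebra.

ii) Let $X$ be a simply-connected space with homology of finite type. If $X$ is Gorenstein in the sense of~\cite{FHT}, then $HH^*(S^*(X),S^*(X))$ is a Batalin-Vilkovisky algebra.
\end{cor}

Part ii) was known for Poincar\'e duality spaces~\cite{Me1} and for classifying spaces of connected compact Lie groups~\cite[Section 9]{Me2}.

One would like to drop the hypothesis in d), and so obtain a Batalin-Vilkovisky algebra for every Gorenstein group over every ring. This is impossible. For Poincar\'e duality spaces, we determine exactly what happens.

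\begin{theor}\label{sharp}
Suppose that $BG$ is a non-orientable Poincar\'e duality space over $\mathbb Z$, and let $\kk$ be any commutative ring. The following are equivalent:

i) the $E_2$-algebra $\C^*(A,A)$ lifts to a framed $E_2$-algebra over $\kk$;

ii) $2\in4\kk$.

\noindent If $w_1(BG)$ is the reduction of an integral class, they are also equivalent to:

iii) the Gerstenhaber algebra $HH^*(A,A)$ admits a Batalin-Vilkovisky structure.
\end{theor}

Over $\mathbb Z$, a Poincar\'e duality space therefore gives a framed $E_2$-algebra if and only if it is orientable. If $G$ is the fundamental group of the Klein bottle, then $HH^*(\mathbb Z[G],\mathbb Z[G])$ is not a Batalin-Vilkovisky algebra. There is no conflict with Abouzaid's structure for non-orientable manifolds~\cite{Ab}, in which the grading and the coefficients are modified on orientation-reversing loops.

The Gorenstein hypothesis cannot simply be dropped either: a right-angled Artin group gives a Batalin-Vilkovisky algebra only if it is abelian (Example~\ref{artin}).

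Our method also applies to ordinary algebras.

\begin{theor}\label{algebras}
Let $U$ be an ungraded algebra over a field. Suppose that $U$ has countable dimension, or that $U$ has a possibly infinite resolution by finitely generated projective bimodules. Suppose that $HH^p(U,U\otimes U)$ vanishes for $p\neq d$ and is isomorphic to $U$ as a bimodule for $p=d$. Then $\C^*(U,U)$ lifts to a framed $E_2$-algebra, and $HH^*(U,U)$ is a Batalin-Vilkovisky algebra.
\end{theor}

This is the theorem of Ginzburg~\cite[Theorem 3.4.3]{Gi} without the finite length of the resolution. It also gives Tradler's result~\cite{Tr} that a finite dimensional symmetric algebra has a Batalin-Vilkovisky structure on its Hochschild cohomology.

The idea of the proofs is the following. On free bimodules, the Gorenstein condition identifies Hochschild cohomology with Hochschild homology, which has a cyclic symmetry. The diagonal bimodule is a limit of perfect ones, and a right Kan extension carries the cyclic symmetry to this limit. We then apply a recognition theorem of Brav and Rozenblyum. Our traces are a form of the shadows of Ponto~\cite{Po} and of the trace theories of Kaledin~\cite{Ka}. For framed $E_2$-structures on the endomorphisms of the unit in a finite tensor category, see Schweigert and Woike~\cite{SW}.

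We do not compare our structure with the geometric string topology of Borel constructions. We also do not know whether the hypothesis on $w_1$ is needed for iii) in Theorem~\ref{sharp}.

The paper is organized as follows.

{\bf Section 2:} We fix notation and state the recognition theorem.

{\bf Section 3:} We approximate a self-dual module by perfect modules, and give examples of Gorenstein groups.

{\bf Section 4:} We extend a trace from a subcategory to the unit of a monoidal category. This is the key step.

{\bf Section 5:} We prove Theorem~\ref{main} and Corollary~\ref{field}.

{\bf Section 6:} We give an obstruction and prove Theorem~\ref{sharp}.

{\bf Section 7:} We prove Theorem~\ref{algebras}.

{\bf Appendix:} We check that our $E_2$-structure induces the classical Gerstenhaber bracket.

\section{Hochschild cochains and framed $E_2$-algebras}
Complexes are lower graded, $V^p=V_{-p}$ and $V[d]_n=V_{n-d}$. For a differential graded algebra $S$, we denote by $D(S)$ its derived $\infty$-category and by $\Perf(S)$ the subcategory of perfect modules. Tensor products, $\Hom$ complexes, limits and colimits are derived, except in explicit models.

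A \emph{Batalin-Vilkovisky algebra} is a Gerstenhaber algebra with an operator $\Delta$ of lower degree $1$ such that $\Delta^2=0$ and
\begin{equation}\label{bv}
(-1)^{|a|}\{a,b\}=\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\,\Delta b.
\end{equation}
The homology of a framed $E_2$-algebra is a Batalin-Vilkovisky algebra, with $\Delta$ given by the circle action~\cite{Ge}.

Let $\E$ be a monoidal $\kk$-linear stable $\infty$-category with unit $\un$. The complex $R=\End(\un)$ has two compatible products, given by composition and by the tensor product. So it is an $E_2$-algebra~\cite[Theorem 5.1.2.2]{HA}. When $\E=D(A^e)$ is the category of $A$-bimodules, $R$ is $\C^*(A,A)$. This is the $E_2$-structure used in~\cite{BR} and in this paper. It induces the usual Gerstenhaber algebra by Proposition~\ref{bracket}.

The cyclic bar construction of $R$ for one product is a cyclic algebra for the other product. Its realization $\C_*(R,R)$ is thus an algebra with a circle action, and it receives an algebra map from $R$. Exchanging the two products amounts to a reflection of the plane, which acts on the framed little discs operad. So the choice does not matter in the following statement.

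\begin{theor}[{Brav and Rozenblyum~\cite[Introduction, third theorem]{BR}}]\label{recognition}
Let $R$ be an $E_2$-algebra in $D(\kk)$ and let $M$ be a circle-equivariant $\C_*(R,R)$-module. Let $m$ be a point of $M^{hS^1}$ such that $R\to M$, $a\mapsto a\cdot m$, is an equivalence. Then $R$ lifts to a framed $E_2$-algebra whose circle action is that of $M$.
\end{theor}

\begin{propriete}\label{lift}
Let $M$ be a complex with a circle action such that $H_n(M)=0$ for $n>0$. Then $H_0(M^{hS^1})\to H_0(M)$ is bijective. Indeed, the fibre of $M^{hS^1}\to M$ is $M^{hS^1}[-2]$, whose homology lies in degrees $\leq-2$.
\end{propriete}

\section{Gorenstein duality for differential graded algebras}
Let $S$ be a non-negatively graded differential algebra, free over $\kk$. For a left or right $S$-module $L$, put $L^\vee:=\Hom_S(L,S)$. For left modules $L$ and $N$, there is a natural \emph{norm map}
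$$\nu_N:L^\vee\otimes_SN\longrightarrow\Hom_S(L,N).$$
Let $\J(S)\subset D(S)$ be the thick subcategory generated by the modules $S\otimes V$, where $V$ is a bounded below complex.

\begin{defin}\label{selfdual}
A bounded below left $S$-module $L$ is \emph{self-dual of dimension $d$} if

i) $S$ has an anti-involution $\iota$ such that $\iota^*L^\vee\simeq L[-d]$,

ii) the ring $\Ext^0_S(L,L)$ is commutative, and

iii) $\nu_{S\otimes V}$ is an equivalence for every $\kk$-module $V$.
\end{defin}

If $G$ is Gorenstein, then the $A$-module $\kk$ is self-dual. Indeed $\kk^\vee\simeq\kk_w[-d]$, and we take for $\iota$ the map induced by $g\mapsto w(g)g^{-1}$. In ii), the ring is $\kk$. In iii), the norm map induces a natural map $V\to V$ which is invertible for $V=\kk$, and hence for every $V$.

\begin{proposition}\label{duality}
Let $L$ be self-dual. Let $(L\to P_\alpha)$ be the cofiltered diagram of all maps from $L$ to a perfect module.

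i) For $N\in\J(S)$, we have natural equivalences
$$\colim_\alpha\Hom_S(P_\alpha,N)\simeq L^\vee\otimes_SN\xrightarrow{\ \nu_N\ }\Hom_S(L,N).$$

ii) For every bounded below complex $V$, the map $L\otimes V\to\lim_\alpha(P_\alpha\otimes V)$ is an equivalence.
\end{proposition}

\begin{proof}
The $P_\alpha^\vee$ form the diagram of all perfect right modules mapping to $L^\vee$. This diagram is filtered, with colimit $L^\vee$. This gives the first equivalence of i).

By Definition~\ref{selfdual} iii), $\nu_{S\otimes V}$ is an equivalence when $V$ has bounded homology. Let $V$ be bounded below. Since $S$ and $L^\vee$ are bounded below, $S\otimes V$ and $L^\vee\otimes V$ are the limits of $S\otimes\tau_{\leq n}V$ and of $L^\vee\otimes\tau_{\leq n}V$. So $\nu_{S\otimes V}$ is again an equivalence, and i) follows.

For ii), we have $P_\alpha\otimes V\simeq\Hom_{S^{op}}(P_\alpha^\vee,S\otimes V)$. So the map in question is the composite
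$$L\otimes V\xrightarrow{\beta_L\otimes1}L^{\vee\vee}\otimes V\longrightarrow\Hom_{S^{op}}(L^\vee,S\otimes V),$$
where $\beta_L$ is the biduality map. Through $\iota$, the second arrow becomes the norm map of $L[-d]$. So it is an equivalence by i).

The biduality map of $L^\vee$ has the left inverse $(\beta_L)^\vee$. Since $\iota^*L^\vee\simeq L[-d]$, the map $\beta_L$ also has a left inverse, and $L^{\vee\vee}\simeq L$. Thus $\beta_L$ corresponds to a left invertible element of the commutative ring $\Ext^0_S(L,L)$. So it is an equivalence.
\end{proof}

Condition iii) is often automatic. The next proof uses an argument of Gray~\cite{Gr}.

\begin{lem}\label{countable}
Let $\kk$ be a field or a countable principal ideal domain. Suppose that $H_*(S)$, $H_*(L)$ and $H_*(L^\vee)$ are countably generated over $\kk$. Then $\nu_{S\otimes V}$ is an equivalence for every $\kk$-module $V$.
\end{lem}

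\begin{proof}
Consider a tower of surjections of $\kk$-modules with infinitely many non-zero kernels. Its limit is not countably generated. Indeed, over a field it contains an infinite product of non-zero spaces, and over a countable ring it is uncountable.

Let $(W_n)$ be a tower of countably generated modules such that $\lim W_n$ and $\lim^1W_n$ are countably generated. Fix $n$ and let $I_m$ be the image of $W_m\to W_n$. Then $\lim^1W_m$ maps onto
$${\lim}^1I_m=\operatorname{Coker}\bigl(W_n\to\lim_m W_n/I_m\bigr).$$
So $\lim_mW_n/I_m$ is countably generated, and the $I_m$ stabilize. Therefore $(W_n)$ is pro-isomorphic to a tower of surjections. The limit of the latter is countably generated, so its kernels eventually vanish. Hence $(W_n)$ is pro-constant.

Now $L$ has a semifree resolution with countably many generators. So $L=\colim L_n$ for a sequence of perfect modules. By the Milnor exact sequence, the preceding paragraph applies to each tower $H_j(L_n^\vee)$. Hence $H_j(L^\vee)\to(H_j(L_n^\vee))_n$ is a pro-isomorphism. By the universal coefficient theorem, so is $H_j(L^\vee\otimes V)\to(H_j(L_n^\vee\otimes V))_n$. Therefore
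$$L^\vee\otimes V\simeq\lim_n(L_n^\vee\otimes V)\simeq\Hom_S(L,S\otimes V).\qedhere$$
\end{proof}

\begin{ex}\label{examples}
The following groups are Gorenstein over every ring.

1) Groups $G$ such that $BG$ is a Poincar\'e duality space of formal dimension $d$. Here $\kk$ is a perfect $A$-module and $w$ is the usual orientation character~\cite{Kl,Malm}.

2) Compact Lie groups, with $d=-\dim G$. Here Poincar\'e duality on $G$ identifies $A\otimes V$ with the coinduced module $\Hom(A,V)[\dim G]$.

3) Discrete groups acting properly, cellularly and cocompactly on a contractible $d$-manifold $Y$. Here $H^*(G;\kk[G]\otimes V)\cong H^*_c(Y;V)$; see~\cite[VIII.7]{Br}.

4) Virtual Poincar\'e duality groups, by 1) and Shapiro's lemma.

5) Groups $G$ such that $BG=EK\times_KY$, where $K$ is a compact Lie group acting smoothly on a closed connected manifold $Y$. By Poincar\'e duality along the fibres of $BG\to BK$, the direct image of $A\otimes V$ is $S_*(K)\otimes V[-\dim Y]$. So $d=\dim Y-\dim K$ by 2).
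\end{ex}

\begin{ex}\label{pillow}
Let $G=\mathbb Z^2\rtimes\{\pm1\}$ and let $\kk$ be a field of characteristic $2$. Then $G$ is Gorenstein and orientable, with $d=2$. For every $p\geq0$, $HH^p(A,A)$ contains $H^p(G;\kk)\neq0$. So $HH^*(A,A)$ is not a shift of $HH_*(A,A)$. It is not a shift of the dual of $HH_*(A,A)$ either: each $HH^p(A,A)$ has countable dimension, while $HH_0(A,A)$ is infinite dimensional. Thus $A$ is Calabi-Yau in neither of the two senses of~\cite{BR}.
\end{ex}

\section{Extension of traces to the unit}
\noindent{\bf Traces.}
We use the symmetric monoidal $\infty$-category of small idempotent complete $\kk$-linear stable $\infty$-categories. For such a category $\mathcal A$, let $\mathcal A^*$ be the category of exact $\kk$-linear functors $\mathcal A\to D(\kk)$. Put $h_x:=\Hom(x,-)$, so that $\Hom(h_x,F)\simeq F(x)$. For a functor $f:\mathcal A\to\mathcal B$, the restriction $f^*:\mathcal B^*\to\mathcal A^*$ has a right adjoint $f_*$, and
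\begin{equation}\label{kan}
(f_*F)(y)\simeq\Hom(f^*h_y,F).
\end{equation}

Let $\Lambda$ be Connes' cyclic category. Let $\Lambda_s\subset\Lambda$ be the subcategory generated by the cofaces and the cyclic permutations. Suppose that $\mathcal A$ has an associative product, possibly without unit. Its cyclic bar construction $[n]\mapsto\mathcal A^{\otimes(n+1)}$ is defined on $\Lambda_s^{op}$. By restriction of functors, we obtain a diagram $[n]\mapsto(\mathcal A^{\otimes(n+1)})^*$ on $\Lambda_s$.

\begin{defin}
A \emph{lax trace} on $\mathcal A$ is a section of the cocartesian fibration over $\Lambda_s$ classified by this diagram. A \emph{trace} is a cocartesian section.
\end{defin}

Thus a lax trace consists of functors $T_n\in(\mathcal A^{\otimes(n+1)})^*$ and of coherent structure maps $u^*T_m\to T_n$, for $u:[m]\to[n]$ in $\Lambda_s$. It is a trace when these maps are equivalences. In that case $T_n(x_0,\dots,x_n)\simeq T_0(x_0\otimes\dots\otimes x_n)$.

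\begin{lem}\label{module}
Let $R$ be an $E_2$-algebra. A trace $T$ on the monoidal category $\Perf(R)$ determines a circle-equivariant $\C_*(R,R)$-module. The underlying $R$-module is $T_0(\un)$. The circle action is given by the diagram of equivalences $[n]\mapsto T_n(\un,\dots,\un)$ on $\Lambda_s$.
\end{lem}

\begin{proof}
Traces form the limit over $\Lambda_s$ of the categories $D(R^{\otimes(n+1)})$, along restriction of scalars. Since $R$ is unital, this diagram extends to $\Lambda$.

Let $\boldsymbol\Delta$ be the simplex category and let $\boldsymbol\Delta_s$ be its subcategory of injections. Each morphism of $\Lambda$ is, in a unique way, a cyclic permutation followed by a morphism of $\boldsymbol\Delta$. So the comma category $\Lambda_s\times_\Lambda\Lambda_{/[m]}$ is equivalent to $\boldsymbol\Delta_s\times_{\boldsymbol\Delta}\boldsymbol\Delta_{/[m]}$. The latter is weakly contractible~\cite[Lemma 6.5.3.7]{HTT}. Hence limits over $\Lambda_s$ and over $\Lambda$ agree.

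A limit over $\Lambda$ is the homotopy fixed point object for the circle action on the limit over $\boldsymbol\Delta$ \cite[Appendix B]{NS}. Passing to modules turns geometric realizations of algebras into limits along restriction of scalars~\cite[Corollary 4.8.5.13]{HA}. So the category of traces is $D(\C_*(R,R))^{hS^1}$, which is the category of equivariant modules. The last two assertions follow by naturality, on restricting to $[0]$ and along $\kk\to R$.
\end{proof}

\begin{propriete}\label{strict}
Traces can be given by strict formulas. Let $\mathsf M$ be an ordinary category with an associative product, and let $t$ be a functor from $\mathsf M$ to complexes. Let $\tau_{Y,Y'}:t(Y\otimes Y')\to t(Y'\otimes Y)$ be natural maps such that
\begin{equation}\label{shadow}
\tau_{Y',Y}\circ\tau_{Y,Y'}=1,\qquad
\tau_{Y,Y'\otimes Y''}=\tau_{Y''\otimes Y,Y'}\circ\tau_{Y\otimes Y',Y''}.
\end{equation}
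These identities give the relations of $\Lambda_s$ for the functors $t(Y_0\otimes\dots\otimes Y_n)$, with rotation $\tau_{Y_0\otimes\dots\otimes Y_{n-1},Y_n}$. So we have a cocone on the cyclic bar construction of $\mathsf M$. It induces a trace in the following two cases.

1) $\mathsf M$ is a differential graded category over a field, and the data are differential graded. We obtain a trace on the perfect modules over $\mathsf M$.

2) $\mathsf M$ consists of the cofibrant objects of a combinatorial model category, and the product and $t$ preserve weak equivalences and homotopy colimits in each variable. We invert the weak equivalences and tensor with $D(\kk)$. Both operations are symmetric monoidal~\cite[4.1.7 and 4.8.1]{HA}. So we obtain a trace on every small thick subcategory of $\mathsf M[W^{-1}]\otimes D(\kk)$ closed under the product.

A natural transformation compatible with $\tau$ induces a morphism of traces.
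\end{propriete}

\noindent{\bf The extension theorem.}
Let $\E$ be a presentably monoidal $\kk$-linear stable $\infty$-category. Put $h:=\Hom(\un,-)$ and $R:=h(\un)$. Let $\I\subset\E$ be a small thick subcategory closed under the product. It need not contain $\un$.

\begin{defin}\label{approx}
An \emph{approximation of the unit} is a cofiltered diagram $(P_\alpha)$ in $\I$, with a cone $\un\to P_\alpha$, such that

(A1) $\colim_\alpha\Hom(P_\alpha,N)\to\Hom(\un,N)$ is an equivalence for $N\in\I$;

(A2) $N\to\lim_\alpha(P_\alpha\otimes N)$ is an equivalence for $N\in\I$ and for $N=\un$.
\end{defin}

\begin{theor}\label{extension}
Let $(P_\alpha)$ be an approximation of the unit. Let $T$ be a trace on $\I$, with an equivalence $T_0\simeq h[d]$ of functors on $\I$. Then $M:=\lim_\alpha T_0(P_\alpha)$ is a circle-equivariant $\C_*(R,R)$-module, and the map
$$R[d]=h(\un)[d]\longrightarrow\lim_\alpha h(P_\alpha)[d]\simeq M$$
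is an equivalence of $R$-modules.
\end{theor}

\begin{proof}
Let $\mathcal B$ be the thick subcategory generated by $\I$ and $\un$. It is monoidal. Denote by $i$ the inclusion $\I\to\mathcal B$, and also its tensor powers.

The restrictions $i^*$ form a map of cocartesian fibrations over $\Lambda_s$. This map preserves cocartesian edges and has a right adjoint on each fibre. By the dual of~\cite[Proposition 7.3.2.6]{HA}, it therefore has a right adjoint $i_*$ relative to $\Lambda_s$. So $\widehat T:=i_*T$ is a lax trace on $\mathcal B$, with $\widehat T_n=i_*T_n$. Its structure maps are the composites
$$u^*i_*T_m\longrightarrow i_*u^*T_m\xrightarrow{\ \simeq\ }i_*T_n,$$
where the first arrow is the base change map.

Let $\un_n:=(\un,\dots,\un)\in\mathcal B^{\otimes(n+1)}$. The functor $h_{\un_n}$ is the external product of $n+1$ copies of $h$. By (A1), $i^*h\simeq\colim_\alpha h_{P_\alpha}$. So~(\ref{kan}) gives, for every $F\in(\I^{\otimes(n+1)})^*$,
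\begin{equation}\label{formula}
(i_*F)(\un_n)\simeq\lim_{\alpha_0,\dots,\alpha_n}F(P_{\alpha_0},\dots,P_{\alpha_n}).
\end{equation}
If $F=i^*F'$, the unit map $F'(\un_n)\to(i_*i^*F')(\un_n)$ is induced by the cone. In particular, $\widehat T_0(\un)=M$.

We claim that the structure map of every $u:[m]\to[n]$ is an equivalence at $\un_n$. By two out of three, it suffices to treat $m=0$. Up to a cyclic permutation, $u^*$ is then the restriction $\mu^*$ along the iterated product $\mu$. Since $T_0\simeq i^*h[d]$, we must show that the second arrow in
$$\mu^*h\longrightarrow\mu^*i_*i^*h\longrightarrow i_*\mu^*i^*h=i_*i^*\mu^*h$$
is an equivalence at $\un_n$. Here the first arrow comes from the unit map of $h$, and the composite is the unit map of $\mu^*h$. By~(\ref{formula}), their values at $\un_n$ are obtained by applying the limit-preserving functor $h$ to
$$\un\to\lim_\alpha P_\alpha\qquad\text{and}\qquad\un\to\lim_{\alpha_0,\dots,\alpha_n}P_{\alpha_0}\otimes\dots\otimes P_{\alpha_n}.$$
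The first map is an equivalence by (A2). For the second, we take the limit over $\alpha_0$ first and apply (A2) to $N=P_{\alpha_1}\otimes\dots\otimes P_{\alpha_n}\in\I$. We conclude by induction on $n$. This proves the claim.

The thick subcategory generated by $\un$ is $\Perf(R)$, and $\un_n$ generates $\Perf(R)^{\otimes(n+1)}$. By the claim, $\widehat T$ restricts to a trace on $\Perf(R)$. Lemma~\ref{module} now gives the equivariant module structure on $M$. Finally, the unit map $h[d]\to i_*i^*h[d]\simeq\widehat T_0$ is a natural transformation on $\mathcal B$. So its value at $\un$ is $R$-linear, and we have just seen that this value is an equivalence.
\end{proof}

\begin{proposition}\label{natural}
Let $(\E',\I',P_\alpha,T')$ and $(\E,\I,\phi P_\alpha,T)$ both satisfy the hypotheses of Theorem~\ref{extension}, where $\phi:\E'\to\E$ is an exact $\kk$-linear monoidal functor with $\phi(\I')\subset\I$. Let $\theta:T'\to\phi^*T$ be a morphism of traces. Then the map
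$$M'=\lim_\alpha T'_0(P_\alpha)\longrightarrow\lim_\alpha T_0(\phi P_\alpha)=M$$
induced by $\theta$ lifts to a circle-equivariant map.
\end{proposition}

\begin{proof}
With the notation of the preceding proof, we have morphisms of lax traces on $\mathcal B'$
$$i'_*T'\longrightarrow i'_*\phi^*T\longleftarrow\phi^*i_*T.$$
The first is $i'_*\theta$. The second is adjoint to the map $\phi^*i^*i_*T\to\phi^*T$ given by the counit. By~(\ref{formula}), at $\un_n$ the second map is the identity of $\lim T_n(\phi P_{\alpha_0},\dots,\phi P_{\alpha_n})$. Evaluating at the objects $\un_n$, we obtain a map between the $\Lambda_s$-diagrams which define the two circle actions.
\end{proof}

\section{Proof of the main theorem}
Let $G$ be Gorenstein of formal dimension $d$. We replace $G$ by its singular simplicial group, and ``space'' means simplicial set. Put $\Gamma:=w(G)\subset\kk^\times$.

\medskip
\noindent{\bf Two monoidal categories.}
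Let $\E':=D(A)$, the category of local systems of complexes on $BG$. Its product is the tensor product over $\kk$ with the diagonal action. It is obtained from the homotopy theory of left $G$-spaces, with the cartesian product, by tensoring with $D(\kk)$.

A \emph{weighted $G$-bispace} is a space $Y$ with commuting left and right actions of $G$ and a map $y\mapsto\|y\|\in\Gamma$ such that $\|gyg'\|=w(g)\|y\|w(g')$. Those on which each of the two actions is free form a monoidal category, with product $\times_G$ and unit $G$. Inverting the weak equivalences and tensoring with $D(\kk)$, we obtain the derived category $\E$ of $\Gamma$-graded $A$-bimodules. By the bar resolution,
$$R:=\End_\E(\un)\simeq\C^*_+(A,A).$$
Forgetting weights is a monoidal functor. So $R\to\C^*(A,A)$ is a map of $E_2$-algebras.

For a $G$-space $Z$, put $\phi(Z):=Z\times G$, with
$$g(z,x)g'=(gz,gxg')\qquad\text{and}\qquad\|(z,x)\|=w(x).$$
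For a weighted bispace $Y$, let $\rho(Y)$ be its part of weight $1$, with the conjugation action. We obtain a monoidal functor $\phi:\E'\to\E$ and its right adjoint $\rho$. Indeed, taking the part of weight $1$ identifies weighted bispaces with spaces acted on by $G\times_\Gamma G$. Then $\phi$ and $\rho$ are induction and restriction along the diagonal. In particular, $\rho$ preserves limits and detects equivalences. From $\phi(Z)\times_GY\cong Z\times Y$, we obtain
\begin{equation}\label{projection}
\rho(\phi(Z)\otimes N)\simeq Z\otimes\rho(N)\qquad(Z\in\E',\ N\in\E).
\end{equation}
Note that $\rho(\un)=S_*(G^+)$.

Let $\I'$ and $\I$ be the thick subcategories generated by the $A^{\otimes n}$ and by the $\phi(A^{\otimes n})$ respectively, for $n\geq1$. Both are closed under the product. The diagonal action on $G\times Z$ is isomorphic to the action on the first factor alone. Together with~(\ref{projection}), this gives
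\begin{equation}\label{inJ}
\I'\subset\J(A)\qquad\text{and}\qquad\rho(\I)\subset\J(A).
\end{equation}

\begin{lem}\label{units}
Let $(\kk\to P_\alpha)$ be the diagram of all maps from $\kk$ to a perfect $A$-module. Then $(P_\alpha)$ and $(\phi P_\alpha)$ are approximations of the unit in $\I'$ and in $\I$.
\end{lem}

\begin{proof}
Condition (A1) follows from Proposition~\ref{duality} i), from~(\ref{inJ}) and from the adjunction between $\phi$ and $\rho$. Limits in $\E'$ are computed on underlying complexes. So (A2) for $\E'$ is Proposition~\ref{duality} ii) with $V=N$. For $\E$, we apply $\rho$, use~(\ref{projection}) and take $V=\rho(N)$.
\end{proof}

\noindent{\bf Two traces.}
The cofibrant $G$-spaces are the free ones. The cofibrant weighted bispaces are those on which $G\times G$ acts freely. Both classes are closed under the product. For cofibrant $Z$ and $Y$, let $t'(Z)$ and $t(Y)$ be the normalized chain complexes of the simplicial modules
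$$\kk[Z]/(gz-w(g)z)\qquad\text{and}\qquad\kk[\rho Y]/(gyg^{-1}-w(g)y).$$
Since the actions are free, these functors compute
$$T'_0(Z)=\kk_w\otimes_AZ\qquad\text{and}\qquad T_0(N)=\kk_w\otimes_A\rho(N).$$
Define
$$\tau'(z,z'):=(z',z)\qquad\text{and}\qquad\tau(y,y'):=\|y'\|^{-1}(y',y).$$
Let us check that $\tau$ is well defined. The relation in $t$ can be written $gy=w(g)\,yg$, for $gy$ of weight $1$. Therefore
\begin{align*}
\tau(y,gy')&=w(g)^{-1}\|y'\|^{-1}(gy',y)=\|y'\|^{-1}(y',yg)=\tau(yg,y'),\\
\tau(gy,y')&=\|y'\|^{-1}(y'g,y)=w(g)\,\tau(y,y'g).
\end{align*}
The first identity of~(\ref{shadow}) holds because $\|y\|\,\|y'\|=1$. The second holds because weights are multiplicative. By Property~\ref{strict}, we obtain traces $T'$ on $\I'$ and $T$ on $\I$.

The unit of the adjunction, $z\mapsto(z,1)$, induces a map $t'\to t\circ\phi$. It sends $(z,z')$ to $((z,1),(z',1))$, and $(z',1)$ has weight $1$. So it is compatible with $\tau'$ and $\tau$. It defines a morphism of traces $\theta:T'\to\phi^*T$.

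\begin{proof}[Proof of Theorem~\ref{main} a), b) and c)]
Choose an equivalence $\kk^\vee\simeq\kk_w[-d]$. By Proposition~\ref{duality} i) and~(\ref{inJ}), the norm map gives natural equivalences
\begin{align*}
T'_0(Z)&\simeq\Hom_A(\kk,Z)[d]&&(Z\in\I'),\\
T_0(N)&\simeq\Hom_A(\kk,\rho N)[d]\simeq\Hom_\E(\un,N)[d]&&(N\in\I).
\end{align*}
By Lemma~\ref{units}, Theorem~\ref{extension} applies to both traces. We obtain equivariant modules $M'\simeq R'[d]$ and $M\simeq R[d]$, where $R'=\End_A(\kk)\simeq S^*(BG)$. By~(\ref{projection}), $M$ is the complex $\widehat\C_*(A)$ defined in~(\ref{completion}). Let $c\in H_d(M)$ correspond to $1\in H_0(R)$. This proves a).

By naturality of the norm map, $\theta_0$ corresponds to the map $\Hom_A(\kk,Z)\to\Hom_\E(\un,\phi Z)$ induced by $\phi$. So the equivariant map $M'\to M$ of Proposition~\ref{natural} is identified with $\phi:R'[d]\to R[d]$, which sends $1$ to $1$. The complex $M'[-d]\simeq S^*(BG)$ has no homology in positive lower degrees. By Property~\ref{lift}, its class $1$ lifts to a homotopy fixed point. The image of this point is a point $m$ of $M[-d]^{hS^1}$ which lifts $c$. Theorem~\ref{recognition}, applied to $M[-d]$ and $m$, gives the framed $E_2$-structure. With Proposition~\ref{bracket}, this proves b).

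For c), let $I:H_n(M)\to H_n(M_{hS^1})$ and $\partial:H_n(M_{hS^1})\to H_{n+1}(M)$ be the maps of the Gysin sequence, so that $B=\partial I$ and $I\partial=0$. By b), $H_{*+d}(M)$ is a Batalin-Vilkovisky algebra with operator $\pm B$. In this situation, $(x,y)\mapsto\pm I(\partial x\cdot\partial y)$ is a Lie bracket of degree $2-d$. This is the argument of Chas and Sullivan~\cite[Theorem 6.1]{CS}; see also~\cite[Proposition 28]{Me1}.
\end{proof}

\noindent{\bf The other weights.}
Let $\sigma$ be the automorphism of $A$ which multiplies the part $A_\gamma$ of weight $\gamma$ by $\gamma$. For Frobenius algebras, the analogue of the next lemma is due to Su\'arez-\'Alvarez~\cite{SA}. Our proof is close to that of Armenta~\cite[Section 6]{Ar}.

\begin{lem}\label{nakayama}
The automorphism $\sigma$ acts trivially on $HH^*(A,A)$.
\end{lem}

\begin{proof}
Here we use bimodules without weights. Let $f\in HH^*(A,A)$. It acts naturally on every bimodule $N$ in two ways, by $f_l=f\otimes_AN$ and by $f_r=N\otimes_Af$. These induce the same natural transformation of the functor $\Hom_{A^e}(A,-)$. Indeed, both send $\mathrm{id}_A$ to $f$, and the Yoneda lemma applies.

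Let $N^{ad}$ denote $N$ with the conjugation action. If $N$ is perfect, then $N^{ad}\in\J(A)$. So Proposition~\ref{duality} i) gives natural equivalences
$$\Hom_{A^e}(A,N)[d]\simeq\Hom_A(\kk,N^{ad})[d]\simeq\kk_w\otimes_AN^{ad}\simeq\Omega\otimes_{A^e}N,$$
where $\Omega$ is $A$ with one of its two actions twisted by $\sigma$. The natural endomorphisms of $\Omega\otimes_{A^e}-$ on perfect bimodules form $\Ext^*_{A^e}(\Omega,\Omega)$. Under this identification, $f_l$ and $f_r$ on $N$ correspond to $f_r$ and $f_l$ on $\Omega$. Therefore $f_l=f_r$ on $\Omega$.

The maps $f\mapsto f_l$ and $f\mapsto f_r$ are two isomorphisms from $HH^*(A,A)$ to $\Ext^*_{A^e}(\Omega,\Omega)$. They differ by conjugation by the invertible bimodule $\Omega$, that is, by the action of $\sigma^{\pm1}$. So this action is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} d)]
We have $\C^*(A,A)=\C^*_+(A,A)\oplus K$. Here $K$ is the subcomplex of cochains which send each argument of total weight $\mu$ into $\bigoplus_{\gamma\neq\mu}A_\gamma$. On arguments of weight $\mu$, the automorphism $\sigma$ acts by composition with $\mu^{-1}\sigma$. By hypothesis, $1-\mu^{-1}\gamma$ is invertible for $\gamma\neq\mu$. So $1-\sigma$ is an automorphism of the complex $K$. It induces zero in homology by Lemma~\ref{nakayama}. Hence $K$ is acyclic, and $R\to\C^*(A,A)$ is an equivalence of $E_2$-algebras.
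\end{proof}

\begin{rem}\label{connes}
Suppose that $BG$ is an oriented Poincar\'e duality space. Then $\kk$ is an initial object of the diagram $(P_\alpha)$. So $M=T_0(\un)\simeq\C_*(A,A)$ and $M'\simeq S_*(BG)$. The class $c$ is the image of the fundamental class under the inclusion of the constant loops, as in~\cite{Me2,Malm}.

The circle action is the usual one, up to orientation. Indeed, for a free $G$-space $Z$, projections, diagonals and $\tau$ make $[n]\mapsto t(\phi(Z)^{\times_G(n+1)})$ a cyclic object. For $Z=G$, it is the cyclic bar construction of $G$. For $Z=EG$, it is the diagram of Lemma~\ref{module}, read through the self-duality of $\Lambda$. The map $G\to EG$ induces an equivalence of realizations, because $|G^{\bullet+1}|$ is contractible.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{field}]
In i), $G$ is Gorenstein by Lemma~\ref{countable}. So Theorem~\ref{main} b) and d) apply.

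In ii), let $G$ be a group model of $\Omega X$. Its homology is of finite type. The hypothesis says that $\Ext^*_{S^*(X)}(\kk,S^*(X))$ has dimension one. This space is isomorphic to $\Ext^*_A(\kk,A)$ by~\cite[Theorem 2.1]{FHT}. So i) applies to $G$. Finally, $HH^*(S^*(X),S^*(X))$ and $HH^*(A,A)$ are isomorphic Gerstenhaber algebras by~\cite[Corollary 2]{FMT}.
\end{proof}

\section{Non-orientable Poincar\'e duality spaces}
Put $X:=BG$. The augmentation of $A$ induces a morphism of algebras
$$\varepsilon:HH^*(A,A)\cong H^*(X;A^{ad})\longrightarrow H^*(X;\kk).$$
Let $\kk\to\bar\kk$ be a ring map. A bar will denote extension of scalars.

\begin{proposition}\label{obstruction}
Suppose that $\kk$ is a perfect $A$-module and that $\Ext^p_A(\kk,A)=0$ for $p>d$. Let $\omega\in H^1(X;\bar\kk)=\Hom(\pi_0(G),\bar\kk)$. Suppose one of the following:

1) $\C^*(A,A)$ lifts to a framed $E_2$-algebra over $\kk$;

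2) $HH^*(A,A)$ is a Batalin-Vilkovisky algebra, and $\omega$ lifts to $H^1(X;\kk)$.

\noindent Then, for every $g\in\pi_0(G)$ and $y\in H^d(X;\kk)$, there exists $y'\in H^{d-1}(X;\kk)$ such that
$$\omega(g)\,\bar y=\omega\cup\overline{y'}.$$
\end{proposition}

\begin{proof}
Since $\kk$ is perfect, $H^p(X;N)\cong H_{-p}(\kk^\vee\otimes_AN)$ for every $A$-module $N$. If $N$ is non-negatively graded, this group vanishes for $p>d$. For $p=d$, it is a right exact functor of $H_0(N)$. In particular, $HH^{d+1}$ vanishes for $A$ and for $\bar A$.

Write $A=\bigoplus_jA_j$ for the grading by the values of $\omega$. Multiplication by $j$ on $\bar A_j$ is a derivation of $\bar A$. It defines a class $e\in HH^1(\bar A,\bar A)$ with $\varepsilon(e)=\pm\omega$. By the definition of the Gerstenhaber bracket, $\{e,-\}$ is multiplication by $j$ on the cochains which raise this grading by $j$.

Over $\kk$, these cochains compute $H^*(X;A_j^{ad})$. For $j=\omega(g)$, the augmentation $H_0(A_j)\to\kk$ is onto. So there is a class $u_g\in HH^d(A,A)$ such that
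$$\varepsilon(u_g)=y\qquad\text{and}\qquad\{e,\bar u_g\}=\omega(g)\,\bar u_g.$$

We claim that there is $z\in HH^0(\bar A,\bar A)$ such that, for all $u\in HH^d(A,A)$,
\begin{equation}\label{key}
\{e,\bar u\}=z\,\bar u-e\,\overline{\Delta u}.
\end{equation}
In case 2), $e$ lifts to a class $\tilde e\in HH^1(A,A)$, and $\tilde eu=0$. We apply~(\ref{bv}) to $\tilde e$ and $u$, and extend scalars. This gives~(\ref{key}) with $z=\overline{\Delta\tilde e}$.

In case 1), the bimodule $A$ is perfect, since it is induced from $\kk$. So $\C^*(A,A)\otimes\bar\kk\to\C^*(\bar A,\bar A)$ is an equivalence of $E_2$-algebras. Hence $HH^*(\bar A,\bar A)$ is a Batalin-Vilkovisky algebra, and $\Delta\bar u=\overline{\Delta u}$. We apply~(\ref{bv}) to $e$ and $\bar u$. This gives~(\ref{key}) with $z=\Delta e$.

Now apply $\varepsilon$ to~(\ref{key}) with $u=u_g$:
$$\omega(g)\,\bar y=\varepsilon(z)\,\bar y\mp\omega\cup\overline{\varepsilon(\Delta u_g)}.$$
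Subtracting the same identity for $g=1$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that $2=4a$. Then $2a$ is idempotent. So $\kk=\kk_1\times\kk_2$, where $2$ is invertible in $\kk_1$ and zero in $\kk_2$. Since $w$ takes the values $\pm1$, Theorem~\ref{main} d) applies over each factor. This proves that ii) implies i). Clearly i) implies iii).

Conversely, suppose i), or suppose iii) with $w_1$ the reduction of an integral class. Put
$$\bar\kk:=\kk/(2\kk+\operatorname{Ann}(2)),$$
and let $\omega$ be the image of $w_1$ in $H^1(X;\bar\kk)$. The hypotheses of Proposition~\ref{obstruction} hold, with $d$ the formal dimension of $X$.

We claim that $\omega\cup\overline{y'}=0$ for every $y'\in H^{d-1}(X;\kk)$. The Poincar\'e dual of $y'$ lies in $H_1(X;\kk_w)=H_1(\pi_0(G);\kk_w)$. Represent it by a cycle $\sum c_i[g_i]$ of the bar construction. Let $b$ be the sum of the $c_i$ such that $w(g_i)=-1$. The cycle condition reads $\sum c_i(w(g_i)-1)=0$, that is, $2b=0$. So $\bar b=0$. But the Poincar\'e dual of $\omega\cup\overline{y'}$ is $\sum\bar c_i\,\omega(g_i)=\bar b\in H_0(X;\bar\kk)$. This proves the claim.

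Choose $g$ with $w(g)=-1$, and let $y\in H^d(X;\kk)$ be dual to a point. By Proposition~\ref{obstruction} and the claim, $\bar y=0$. Since $\bar y$ generates $H^d(X;\bar\kk)\cong\bar\kk$, we obtain $\bar\kk=0$. So $1=2a+b$ with $2b=0$, and therefore $2=4a$.
\end{proof}

\begin{ex}
Let $G=\langle x,y\mid yxy^{-1}=x^{-1}\rangle$ be the fundamental group of the Klein bottle. The class $w_1$ is the reduction of the homomorphism $G\to\mathbb Z$ given by $x\mapsto0$ and $y\mapsto1$. So $HH^*(\kk[G],\kk[G])$ is a Batalin-Vilkovisky algebra if and only if $2\in4\kk$. It is one over every field. It is not one over $\mathbb Z$, $\mathbb Z_{(2)}$ or $\mathbb Z/4$.
\end{ex}

\begin{ex}\label{artin}
Let $\kk\neq0$ and let $G$ be the right-angled Artin group of a finite graph. Let $d$ be the largest size of a clique. Then $BG$ is a finite complex of dimension $d$, and $H^*(G;\kk)$ has a basis of exterior monomials indexed by the cliques. Suppose that $HH^*(A,A)$ is a Batalin-Vilkovisky algebra. Apply Proposition~\ref{obstruction} with $\bar\kk=\kk$, with $g$ a vertex and with $\omega$ the dual class. It shows that every clique of size $d$ contains $g$. This holds for every vertex, so the graph is complete and $G$ is free abelian.
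\end{ex}

\section{Calabi-Yau algebras without smoothness}
\begin{proof}[Proof of Theorem~\ref{algebras}]
Put $S:=U^e$. We first check that the $S$-module $U$ is self-dual. The anti-involution exchanges the two factors of $U^e$. The ring $\Ext^0_S(U,U)$ is the centre of $U$. If $U$ has countable dimension, condition iii) of Definition~\ref{selfdual} follows from Lemma~\ref{countable}. In the other case, it holds because $\Ext^p_S(U,-)$ commutes with direct sums of modules.

Let $\E:=D(U^e)$, with the product $\otimes_U$. Let $\I$ be the thick subcategory generated by the free bimodules $U^{\otimes n}$, $n\geq2$. It is closed under the product and contained in $\J(S)$. Let $(U\to P_\alpha)$ be the diagram of all maps from $U$ to a perfect bimodule. It satisfies (A1) by Proposition~\ref{duality} i).

It suffices to check (A2) for $N=U^{\otimes n}$, $n\geq1$. Such an $N$ is a free left module $U\otimes V$. So $P_\alpha\otimes_UN\simeq P_\alpha\otimes V$ as complexes, naturally in $\alpha$. Hence (A2) follows from Proposition~\ref{duality} ii).

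On the free bimodules $U^{\otimes n}$, put $t(N):=N/[U,N]$ and $\tau(x\otimes y):=y\otimes x$. By Property~\ref{strict}, this defines a trace $T$ on $\I$. For $N\in\I$, the norm map gives
$$T_0(N)=U\otimes_{U^e}N\simeq U^\vee\otimes_{U^e}N[d]\simeq\Hom_{U^e}(U,N)[d].$$
By Theorem~\ref{extension}, $R=\C^*(U,U)$ is, as a module over itself, the restriction of a circle-equivariant $\C_*(R,R)$-module. Since $U$ is ungraded, $R$ has no homology in positive lower degrees. By Property~\ref{lift}, the class $1$ lifts to a homotopy fixed point. Theorem~\ref{recognition} and Proposition~\ref{bracket} complete the proof.
\end{proof}

\section{Appendix}
The following comparison was proved by Farr~\cite{Fa} for ungraded algebras over a field of characteristic zero. We need it for differential graded algebras over any ring. The computation is in the spirit of~\cite{Sc,Vo2}.

\begin{proposition}\label{bracket}
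Let $A$ be a differential graded algebra, non-negatively graded and free over $\kk$. The $E_2$-structure of $\End_{D(A^e)}(\un)$ induces on $HH^*(A,A)$ the cup product and, up to a global sign, the Gerstenhaber bracket.
\end{proposition}

\begin{proof}
The product is the Yoneda product, which is the cup product.

For the bracket, put $R:=\End(\un)$. Let $l,r:R\to\End(\un\otimes\un)\simeq R$ be the maps $f\mapsto f\otimes1$ and $f\mapsto1\otimes f$. They commute with each other, and both are homotopic to the identity. The space of binary operations of $E_2$ is a circle, and the Eckmann-Hilton argument traverses it in two half-turns. Each half-turn moves one argument to the left and the other to the right, and then commutes $l$ with $r$.

Suppose that $l$ and $r$ are represented by maps with strictly commuting images in a differential graded algebra. For cycles $f$ and $g$, choose $s_f$ and $s_g$ with $ds_f=l(f)-r(f)$ and $ds_g=l(g)-r(g)$. The two half-turns give two null-homotopies of the graded commutator $[l(f),l(g)]$. Their difference is the cycle
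$$\beta(f,g):=[s_f,l(g)]-(-1)^{|f|}[l(f),s_g].$$
Its class does not depend on the choice of $s_f$ and $s_g$, because $H_*(R)$ is graded commutative. Up to a global sign, it is $(-1)^{|f|}$ times the bracket of the $E_2$-algebra.

Let $\mathbb B=A\otimes T(sA)\otimes A$ be the bar resolution. Let $\epsilon:\mathbb B\to A$ be its augmentation and let $\delta:\mathbb B\to\mathbb B\otimes_A\mathbb B$ be the deconcatenation. For a Hochschild cochain $f:\mathbb B\to A$, put
$$l(f):=(f\otimes1)\delta\qquad\text{and}\qquad r(f):=(1\otimes f)\delta.$$
These endomorphisms of $\mathbb B$ commute strictly, and $\epsilon\,l(f)=\epsilon\,r(f)=f$. Moreover $\delta\,l(f)=(l(f)\otimes1)\delta$ and $\delta\,r(f)=(1\otimes r(f))\delta$. Since $\delta$ is a quasi-isomorphism, they represent the two actions above in $\End_{A^e}(\mathbb B)$.

Let $\hat f$ be the coderivation of $T(sA)$ determined by $f$, and put $s_f:=1\otimes\hat f\otimes1$. The differential of $\mathbb B$ is
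$$d_A\otimes1\otimes1+1\otimes b\otimes1+1\otimes1\otimes d_A+l(\pi)-r(\pi),$$
where $b$ is the bar codifferential and $\pi:T(sA)\to A$ is the canonical twisting cochain. If $f$ is a cocycle, then $[b,\hat f]=0$. Since $\hat f$ is a coderivation with $\pi\hat f=f$, we have $[l(\pi),s_f]=l(f)$ and $[r(\pi),s_f]=r(f)$. So $ds_f=l(f)-r(f)$.

Finally $\epsilon s_f=\epsilon s_g=0$. Therefore
\begin{align*}
\epsilon\,\beta(f,g)&=-(-1)^{(|f|+1)|g|}\,g\hat f-(-1)^{|f|}f\hat g\\
&=-(-1)^{|f|}\bigl(f\hat g-(-1)^{(|f|+1)(|g|+1)}g\hat f\bigr).
\end{align*}
The expression in parentheses is the Gerstenhaber bracket of $f$ and $g$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, Eur. Math. Soc., 2015.
\bibitem{AD} A. Angel and D. Duarte, \emph{A BV-algebra structure on Hochschild cohomology of the group ring of finitely generated abelian groups}, arXiv:1704.03075.
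\bibitem{Ar} M. Armenta, \emph{The Coxeter transformation as an automorphism of the Tamarkin--Tsygan calculus}, arXiv:2606.15595.
\bibitem{BR} C. Brav and N. Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi-Yau structures}, arXiv:2305.10323.
\bibitem{Br} K. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.
\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.
\bibitem{CM} D. Chataur and L. Menichi, \emph{String topology of classifying spaces}, J. Reine Angew. Math. 669 (2012).
\bibitem{DGI} W. Dwyer, J. Greenlees and S. Iyengar, \emph{Duality in algebra and topology}, Adv. Math. 200 (2006).
\bibitem{Fa} S. Farr, \emph{$\mathbb E_2$-algebra structures on the derived center of an algebraic scheme}, arXiv:2506.14069.
\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Gorenstein spaces}, Adv. Math. 71 (1988).
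\bibitem{FMT} Y. F\'elix, L. Menichi and J.-C. Thomas, \emph{Gerstenhaber duality in Hochschild cohomology}, J. Pure Appl. Algebra 199 (2005).
\bibitem{Ge} E. Getzler, \emph{Batalin-Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. 159 (1994).
\bibitem{Gi} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.
\bibitem{Gr} B. Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology 5 (1966).
\bibitem{Ka} D. Kaledin, \emph{Trace theories and localization}, Contemp. Math. 643 (2015).
\bibitem{Kl} J. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001).
\bibitem{KK} N. Kowalzig and U. Kr\"ahmer, \emph{Batalin-Vilkovisky structures on Ext and Tor}, J. Reine Angew. Math. 697 (2014).
\bibitem{LZZ} T. Lambre, G. Zhou and A. Zimmermann, \emph{The Hochschild cohomology ring of a Frobenius algebra with semisimple Nakayama automorphism is a Batalin-Vilkovisky algebra}, J. Algebra 446 (2016).
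\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{Malm} E. Malm, \emph{String topology and the based loop space}, arXiv:1103.6198.
\bibitem{Me1} L. Menichi, \emph{Batalin-Vilkovisky algebra structures on Hochschild cohomology}, Bull. Soc. Math. France 137 (2009).
\bibitem{Me2} L. Menichi, \emph{Van Den Bergh isomorphisms in string topology}, arXiv:0907.2105.
\bibitem{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem{Po} K. Ponto, \emph{Fixed point theory and trace for bicategories}, Ast\'erisque 333 (2010).
\bibitem{Sc} S. Schwede, \emph{An exact sequence interpretation of the Lie bracket in Hochschild cohomology}, J. Reine Angew. Math. 498 (1998).
\bibitem{SW} C. Schweigert and L. Woike, \emph{Homotopy invariants of braided commutative algebras and the Deligne conjecture for finite tensor categories}, arXiv:2204.09018.
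\bibitem{SA} M. Su\'arez-\'Alvarez, \emph{The action of the Nakayama automorphism of a Frobenius algebra on Hochschild cohomology}, arXiv:2502.04546.
\bibitem{Tr} T. Tradler, \emph{The Batalin-Vilkovisky algebra on Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier 58 (2008).
\bibitem{Vo1} Y. Volkov, \emph{BV-differential on Hochschild cohomology of Frobenius algebras}, J. Pure Appl. Algebra 220 (2016).
\bibitem{Vo2} Y. Volkov, \emph{Gerstenhaber bracket on the Hochschild cohomology via an arbitrary resolution}, Proc. Edinb. Math. Soc. 62 (2019).
\end{thebibliography}
\end{document}
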